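\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\TA}{\widetilde{\mathcal{A}}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\HU}{\widehat{\mathcal{U}}}
\newcommand{\hsig}{\widehat{\sigma}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\operatorname{Lc}}
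\newcommand{\dom}{\operatorname{dom}}
\newcommand{\vecspan}{\operatorname{span}}

\title{Conjugacy of one-sided subshifts without the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boava, de Castro, Gon\c{c}alves and van Wyk characterised conjugacy of Ott-Tomforde-Willis subshifts by diagonal-preserving isomorphisms of subshift algebras, over an indecomposable ring, that intertwine a canonical map $\tau$. We remove the hypotheses on the diagonal and on the ring for all subshifts. For subshifts of finite type we prove that, in characteristic zero, the algebra and $\tau$ alone form a complete invariant of conjugacy, with no subalgebra, grading or involution. This fails in every positive characteristic. In characteristic zero, the same pair determines the cover of a sofic subshift among all subshifts and, together with the grading, classifies the edge subshifts of row-finite graphs.
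\end{abstract}

\maketitle

\section{Introduction}

One-sided subshifts of finite type were classified by Williams \cite{Williams}: two of them are conjugate exactly when their graphs have the same total amalgamation. Cuntz and Krieger \cite{CK} attached a C*-algebra to such a subshift, and one may ask how much structure has to be added to the algebra in order to recover the conjugacy class. Brix and Carlsen \cite[Theorem~3.3]{BC1} gave an answer with two ingredients. One is the diagonal subalgebra. The other is the map $\tau(x)=SxS^*$, where $S$ is the sum of the canonical generators.

For a general subshift, the spectrum of the diagonal is a cover of the subshift, and the functions on the subshift itself form a smaller subalgebra. Conjugacy over finite alphabets was characterised in these terms in \cite[Theorem~4.4]{BC2}. Boava, de Castro, Gon\c{c}alves and van Wyk \cite{BCGW} defined an algebra $\TA_R(\X)$, with coefficients in a commutative ring $R$, for a subshift $\X$ over any alphabet. It contains the algebra $\CC_R(\X)$ of locally constant functions on the Ott-Tomforde-Willis (OTW) subshift $\X^{OTW}$ of \cite{OTW}. Their main result \cite[Theorem~7.6]{BCGW} assumes that $R$ is indecomposable. It says that a homeomorphism $h:\X_1^{OTW}\to\X_2^{OTW}$ is a conjugacy if and only if some isomorphism $\TA_R(\X_1)\to\TA_R(\X_2)$ preserves the diagonal, intertwines a localised form of $\tau$, and is induced by $h$ on $\CC_R(\X_1)$.

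The hypothesis on the diagonal has been relaxed in related settings. For finite alphabets, a $*$-isomorphism of subshift C*-algebras that preserves the functions on the subshift also preserves the diagonal \cite[Section~3]{BC2}. Armstrong, Brix, Carlsen and Eilers \cite{ABCE} replaced the diagonal by a family of gauge actions indexed by functions on the underlying space, and their results were applied to OTW subshifts in \cite{BCGW2}. In both cases the space is still part of the data. Recently, Bilich and Dor-On \cite{BD} proved that a graded isomorphism between Leavitt path algebras of finite essential graphs implies conjugacy of the \emph{two-sided} subshifts, with no reference to diagonals. The grading does not determine the one-sided subshift, as \cite[Example~3.6]{BC1} shows.

Our purpose is to find how much of the data in \cite[Theorem~7.6]{BCGW} is needed. We first show, for all subshifts and all non-zero $R$, that conjugacy is equivalent to the existence of an isomorphism that intertwines $\tau$ and maps $\CC_R(\X_1)$ onto $\CC_R(\X_2)$ (Theorem~\ref{thm:general}). This is the easier part of the paper.

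Our main result, Theorem~\ref{thm:sofic}, discards the subalgebra as well. If $R$ has characteristic zero, then \emph{two subshifts of finite type are conjugate if and only if some isomorphism of their algebras intertwines $\tau$}. The isomorphism is not required to respect any subalgebra, the grading, or the involution. More generally, if $\X_1$ is sofic and $\X_2$ is any subshift, such an isomorphism exists if and only if the covers are conjugate. Over infinite alphabets, we prove the corresponding classification for edge subshifts of row-finite graphs, assuming that the isomorphism is graded (Theorem~\ref{thm:rowfinite}). To our knowledge, these results are new even for finite irreducible graphs and graded isomorphisms.

These results cannot be obtained by showing that the isomorphism preserves the diagonal, because in general it does not (Example~\ref{ex:anick}). Instead, we recover from $\tau$ the transfer map $\lambda(x)=S^*xS$, and from $\lambda$ the amalgamations of the graph. For row-finite graphs we intersect the filtrations coming from the two graphs, a device that also appears in \cite{BD}. For finite graphs we dispense with the grading by showing that certain derivations vanish.

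Two of the restrictions are necessary. The classification of subshifts of finite type fails over every ring of positive characteristic (Proposition~\ref{prop:charn}). For sofic subshifts, the pair $(\TA_R(\X),\tau)$ sees the cover and nothing more (Remark~\ref{rem:even}). We do not know whether this pair determines the cover of every subshift.

The paper is arranged as follows. Section~\ref{s:prelim} collects what we need about subshifts and graphs. Section~\ref{s:tau} introduces $\tau$ and $\lambda$. Section~\ref{s:rowfinite} treats graded isomorphisms for row-finite graphs, and Section~\ref{s:finite} treats arbitrary isomorphisms for finite graphs. The conjugacy theorems and the examples are in Section~\ref{s:conj}.

\section{Preliminaries}\label{s:prelim}

In this section, we fix notation and record the facts from \cite{BCGW} that we use. The letter $R$ denotes a non-zero commutative unital ring, and $K$ an algebraically closed field of characteristic zero. We say that $R$ has characteristic zero if $\Z\to R$ is injective. Isomorphisms of algebras are linear over the coefficient ring.

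\subsection{Subshifts and their algebras}

A \emph{subshift} $\X\subseteq\alf^\N$ is the set of sequences that avoid a given family of words. We assume that $\X\neq\emptyset$ and that every letter occurs in $\X$. Write $\sigma$ for the shift and $\omega$ for the empty word. For words $\alpha,\beta$ occurring in $\X$, put
\[C(\alpha,\beta)=\{\beta x\in\X:\alpha x\in\X\},\qquad Z_\beta=C(\omega,\beta),\qquad F_\alpha=C(\alpha,\omega).\]
These sets generate a Boolean algebra $\CU$. The algebra $\TA_R(\X)$ is the universal unital $R$-algebra generated by a unital representation $W\mapsto p_W$ of $\CU$ by idempotents, and by elements $s_a,s_a^*$ for $a\in\alf$, subject to
\[s_as_a^*s_a=s_a,\qquad s_a^*s_as_a^*=s_a^*,\qquad s_\beta s_\alpha^*s_\alpha s_\beta^*=p_{C(\alpha,\beta)}.\]
It is generated by $1$ and the $s_a,s_a^*$, it is graded by $\deg s_a=1=-\deg s_a^*$, and it has an $R$-linear involution $*$. The \emph{diagonal} is the span of the $p_W$, and $\CC_R(\X)$ is the span of the $s_\alpha s_\alpha^*$.

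The compact space $\X^{OTW}$ consists of $\X$ and the finite words that can be followed by infinitely many letters. Its topology is generated by the cylinders and their complements. The empty word, when it belongs to $\X^{OTW}$, is written $\vec0$. It is fixed by $\sigma$, and $\sigma$ is continuous at all other points. A \emph{conjugacy} of OTW subshifts is a length-preserving homeomorphism commuting with $\sigma$.

The \emph{cover} of $\X$ is the Stone dual $\HU$ of $\CU$, with the partially defined local homeomorphism $\hsig$ induced by $\sigma$. A \emph{conjugacy of covers} is a homeomorphism that matches the domains of the maps $\hsig$ and intertwines these maps. For a finite $M\subseteq\alf$, put
\[S_M=\sum_{a\in M}s_a,\qquad e_M=\sum_{a\in M}s_as_a^*,\qquad \tau_M(f)=S_MfS_M^*.\]
We use the following results of \cite{BCGW}.
\begin{enumerate}[(F1)]
\item (Theorem~6.5, Lemma~6.8.) $\TA_R(\X)$ is the graded Steinberg algebra of the Deaconu-Renault groupoid of $(\HU,\hsig)$, and the diagonal is $\Lc(\HU,R)$. We have $e_M=1_{V_M}$ for compact-open sets $V_M$ that cover $\dom(\hsig)$. The function $\tau_M(f)$ takes the value $f(\hsig\xi,n,\hsig\eta)$ at $(\xi,n,\eta)$ if $\xi,\eta\in V_M$, and is zero elsewhere.
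\item (Propositions~3.17 and 6.3.) There is a surjection $\pi:\HU\to\X^{OTW}$ with $\dom(\hsig)=\pi^{-1}(\X^{OTW}\setminus\{\vec0\})$ and $\pi\hsig=\sigma\pi$ on $\dom(\hsig)$. For indecomposable $R$, the map $f\mapsto f\circ\pi$ identifies $\Lc(\X^{OTW},R)$ with $\CC_R(\X)$.
\item (Proposition~7.5.) A conjugacy $h$ of OTW subshifts lifts to a conjugacy of covers $\hh$ with $\pi_2\hh=h\pi_1$.
\end{enumerate}

\subsection{Graphs and sofic subshifts}

All graphs $E=(E^0,E^1,r,s)$ are \emph{row-finite and without sinks}, that is, $0<|s^{-1}(v)|<\infty$ for every vertex $v$. We allow sources, infinitely many vertices, and vertices that receive infinitely many edges. For $\kappa\subseteq E^0$ and $w\in E^0$, define the cardinal
\[m_\kappa(w)=|\{e\in E^1:s(e)\in\kappa,\ r(e)=w\}|.\]
The edge subshift $\X_E$ is the set of infinite paths, with the product topology. If $E$ is infinite, then $\X_E^{OTW}=\X_E\cup\{\vec0\}$ is its one-point compactification. Hence $\X_E^{OTW}$ and $\X_{E'}^{OTW}$ are conjugate if and only if $\X_E$ and $\X_{E'}$ are topologically conjugate.

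By \cite[Propositions~4.8 and 4.10]{BCGW}, the subalgebra of $\TA_R(\X_E)$ generated by the $s_e,s_e^*$ is the Leavitt path algebra $L_R(E)$, with $e=s_e$. It is all of $\TA_R(\X_E)$ when $E$ is finite. Recall that $e^*e'=\delta_{e,e'}r(e)$, that $v=\sum_{s(e)=v}ee^*$, and that the paths are linearly independent \cite{AAS}.

A subshift is \emph{sofic} if its alphabet is finite and it has finitely many follower sets $F_\alpha$. A subshift \emph{of finite type} is one given by a finite alphabet and finitely many forbidden words. It is sofic and its follower sets are clopen, so it is its own cover. The next lemma is well known (see \cite{Carlsen,BC2}); the graph in it is the left Krieger cover.

\begin{lemma}\label{lem:krieger}
The cover of a sofic subshift $\X$ is conjugate to $\X_E$ for a finite graph $E$.
\end{lemma}

\begin{proof}
Let $E^0$ be the set of atoms of the finite Boolean algebra generated by the follower sets. If an atom $w$ is contained in $F_a$, then $aw$ lies in a single atom, because $ax\in F_\alpha$ if and only if $x\in F_{\alpha a}$. Draw an edge from that atom to $w$. The paths of length $n$ then correspond to the sets $\beta w$ with $|\beta|=n$ and $w\subseteq F_\beta$. These sets form finer and finer partitions of $\X$, and they generate $\CU$. So ultrafilters of $\CU$ correspond to infinite paths, and $\hsig$ corresponds to the shift.
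\end{proof}

\section{The maps $\tau$ and $\lambda$}\label{s:tau}

In this section, we define the isomorphisms that we study and show that they commute with a transfer map.

Let $J=\bigcup_Me_M\TA_R(\X)e_M$. For $x,y\in J$ and $f\in\TA_R(\X)$, define
\[x\tau(f)y:=x\tau_M(f)y,\qquad \lambda(x):=S_M^*xS_M,\]
where $M$ is any finite set with $x,y\in e_M\TA_R(\X)e_M$. Neither depends on $M$. If $\alf$ is finite, then $J=\TA_R(\X)$, and with $S=S_\alf$ we have $\tau(f)=SfS^*$ and $\lambda(x)=S^*xS$. If $\X=\X_E$, then $J=L_R(E)$ and $\lambda(J)\subseteq J$.

\begin{definition}\label{def:tau}
An isomorphism $\Psi:\TA_R(\X_1)\to\TA_R(\X_2)$ \emph{intertwines $\tau$} if $\Psi(J_1)=J_2$ and
\[\Psi(x\tau(f)y)=\Psi(x)\tau(\Psi(f))\Psi(y)\qquad\text{for all }x,y\in J_1,\ f\in\TA_R(\X_1).\]
\end{definition}

For finite alphabets this says that $\Psi\tau=\tau\Psi$. For a diagonal-preserving $\Psi$, it is a restatement of the last two conditions in \cite[Theorem~7.6(vi)]{BCGW}.

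\begin{remark}\label{rem:base}
A unital ring homomorphism $R\to R'$ gives $\TA_{R'}(\X)=\TA_R(\X)\otimes_RR'$, by the universal property. If $\Psi$ intertwines $\tau$, is graded, preserves the diagonal, or preserves the subalgebras $\CC$, then $\Psi\otimes\mathrm{id}$ has the same property. Every $R$ maps to a field. If $R$ has characteristic zero, then $R\otimes\mathbb{Q}\neq0$, so $R$ maps to a field $K$ as in Section~\ref{s:prelim}.
\end{remark}

\begin{lemma}\label{lem:induced}
A conjugacy of covers $\hh$ induces a graded isomorphism $\TA_R(\X_1)\to\TA_R(\X_2)$ that intertwines $\tau$ and is given by $f\mapsto f\circ\hh^{-1}$ on the diagonal.
\end{lemma}

\begin{proof}
Take the isomorphism induced by the groupoid isomorphism $(\xi,n,\eta)\mapsto(\hh\xi,n,\hh\eta)$. By (F1), $J$ consists of the functions whose support has range and source in $\dom(\hsig)$. Also, $x\tau(f)y$ is the convolution of $x$, the function $(\xi,n,\eta)\mapsto f(\hsig\xi,n,\hsig\eta)$, and $y$. Both descriptions involve only $\hsig$.
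\end{proof}

\begin{lemma}\label{lem:lambda}
Suppose that $\X_1$ and $\X_2$ both have finite alphabets, or are both edge subshifts. If $\Psi$ intertwines $\tau$, then $\Psi\lambda=\lambda\Psi$ on $J_1$.
\end{lemma}

\begin{proof}
In the first case let $q=p_{\bigcup_aF_a}$. In the second, let $q$ be the sum of the vertices that are not sources. In both cases $q$ is an idempotent multiplier of $J$ and $\lambda(J)\subseteq qJq$. Moreover $J=JqJ$, since $s_as_a^*=s_aqs_a^*$.

For $f\in J$, write $\tau(f)=0$ if $x\tau(f)y=0$ for all $x,y\in J$. This holds if and only if $s_afs_b^*=0$ for all letters $a,b$, that is, if and only if $qfq=0$. Using $J=JqJ$, we get
\[(1-q)J=\{y:\tau(yz)=0\text{ for all }z\in J\},\qquad J(1-q)=\{y:\tau(zy)=0\text{ for all }z\in J\}.\]
So $\Psi$ preserves these one-sided ideals. It then preserves their annihilators $Jq$ and $qJ$, and hence also $qJq$.

For $x,y,z\in J_1$ we have $y\tau(\lambda(x))z=(y\tau(1)x)\tau(1)z$. Applying $\Psi$ and comparing with the same identity in $J_2$, we find that $\tau(\Psi\lambda(x)-\lambda\Psi(x))=0$. As $\Psi\lambda(x)-\lambda\Psi(x)$ lies in $q_2J_2q_2$, it is zero.
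\end{proof}

We end with some formulas in $L_K(E)$. For $m,n\geq0$, let $L_K(E)_{m,n}$ be the span of the $\alpha\beta^*$, where $\alpha,\beta$ are paths with $|\alpha|=m+n$ and $|\beta|=n$. These spaces increase with $n$, and their union is the component of degree $m$. The map $\lambda$ preserves degrees and commutes with $*$. Since $\lambda(exe'^*)=r(e)xr(e')$ for edges $e,e'$, we have
\begin{equation}\label{eq:depth}
\lambda(L_K(E)_{m,n+1})\subseteq L_K(E)_{m,n}.
\end{equation}
We view $L_K(E)_{0,0}$ as the algebra of finitely supported functions on $E^0$. For such a function $f$,
\begin{equation}\label{eq:adj}
\lambda(f)(w)=\sum_{r(e)=w}f(s(e)).
\end{equation}

\section{Row-finite graphs}\label{s:rowfinite}

In this section, we show that a graded isomorphism commuting with $\lambda$ forces two graphs to have a common amalgamation. For infinite graphs, infinitely many amalgamation steps may be required.

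\subsection{Amalgamating sequences}

\begin{definition}\label{def:amal}
An \emph{amalgamating sequence} for $E$ is a sequence of equivalence relations $\sim_0,\sim_1,\ldots$ on $E^0$, each refining the previous one, such that
\begin{enumerate}[(a)]
\item for every $v$ there is an $n$ such that $\{v\}$ is a $\sim_n$-class;
\item if $v\sim_nw$, then $m_\kappa(v)=m_\kappa(w)$ for every $\sim_{n+1}$-class $\kappa$.
\end{enumerate}
Its \emph{quotient} $\overline E$ has the $\sim_0$-classes as vertices, with $m_\kappa(w)$ edges from $\kappa$ to the class $[w]$ of $w$. This is well defined by (b). The quotient need not be row-finite.
\end{definition}

\begin{lemma}\label{lem:amal}
In this situation, $\X_E$ is topologically conjugate to the space of infinite paths in $\overline E$ that visit a finite class.
\end{lemma}

\begin{proof}
We first construct bijections $\theta_w:r^{-1}(w)\to r^{-1}([w])$ with $s(\theta_w(e))=[s(e)]$, such that
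\begin{equation}\label{eq:theta}
v\sim_nw\quad\Longrightarrow\quad s(\theta_v^{-1}\theta_w(e))\sim_{n+1}s(e)\ \text{ for all }e\in r^{-1}(w).
\end{equation}
Well-order $E^0$, and let $b_n(w)$ be the least element of the $\sim_n$-class of $w$. If $w=b_0(w)$, choose any $\theta_w$ with the first property. Otherwise, by (a), there is a largest $n$ with $b:=b_n(w)\neq w$. By (b), there is a bijection $\phi:r^{-1}(w)\to r^{-1}(b)$ that preserves the $\sim_{n+1}$-class of the source. Put $\theta_w=\theta_b\phi$. We have $b_j(w)=b_j(b)$ for $j\leq n$, and $b_j(w)=w$ for $j>n$. By induction on $w$, the map $\theta_{b_j(w)}^{-1}\theta_w$ preserves the $\sim_{j+1}$-class of the source for every $j$. This gives \eqref{eq:theta}.

The $\theta_w$ form a graph homomorphism, which induces a continuous shift-commuting map $\Theta$ on infinite paths. A finite path of $\overline E$ ending at $\kappa$ has exactly one lift ending at a given $w\in\kappa$. By \eqref{eq:theta}, any two lifts of a path of length $n$ have $\sim_n$-equivalent sources.

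Let $x\in\X_E$, and choose $n$ such that $\{s(x)\}$ is a $\sim_n$-class. If $\Theta(y)$ and $\Theta(x)$ share their first $n$ edges, then $s(y)=s(x)$. Apply this to every $\sigma^j(x)$. Since an edge is determined by its range and its image, $\Theta$ is a homeomorphism onto its image.

Let $\kappa$ be the vertex that $\Theta(x)$ reaches after $n$ edges. All lifts of these $n$ edges start at $s(x)$, so every element of $\kappa$ is the range of a path of length $n$ from $s(x)$. Hence $\kappa$ is finite.

Conversely, let $\bar x$ be an infinite path of $\overline E$ starting at a finite class $\kappa$. Each initial segment of $\bar x$ lifts to a path starting in $\kappa$, and the set of infinite paths of $E$ starting in $\kappa$ is compact. So $\bar x$ lifts. If $\bar x$ only visits a finite class later, we lift its tail and then lift the initial segment backwards.
\end{proof}

\subsection{Graded isomorphisms}

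Suppose that there is a graded isomorphism $L_K(E)\to L_K(E')$ commuting with $\lambda$. We use it to identify the two algebras with a single algebra $A$. Put $C_n=L_K(E')_{0,n}$. This is a direct sum of algebras of finitary matrices. It contains the finite sums of vertices of $E'$, which are local units for $A$.

For a set $\kappa$ of vertices of one of the graphs, $p_\kappa=\sum_{v\in\kappa}v$ is an idempotent multiplier of $A$. Define
\[\CB_n=\{\kappa\subseteq E^0:p_\kappa v'\in C_n\text{ for all }v'\in E'^0\}.\]
Using local units, we see that $\kappa\in\CB_n$ if and only if $p_\kappa C_n\subseteq C_n$, and that in this case $C_np_\kappa\subseteq C_n$ too. So $\CB_n$ is closed under complements and finite intersections. The element $p_\kappa v'$ depends only on the intersection of $\kappa$ with a finite set, so $\CB_n$ is closed under arbitrary intersections. Hence $\CB_n$ consists of the unions of classes of an equivalence relation $\sim_n$.

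These relations get finer as $n$ grows. Every vertex of $E$ has degree zero and so lies in some $C_n$, which gives Definition~\ref{def:amal}(a). The following lemma is used to handle infinite values of $m_\kappa$ in (b).

\begin{lemma}\label{lem:ann}
Let $C=C_n$ and $q=p_\rho$ for some $\rho\subseteq E^0$. Suppose that $qA$ is a union of right annihilators of subsets of $C$, and that $Aq$ is a union of left annihilators of subsets of $C$. Then $\rho\in\CB_n$.
\end{lemma}

\begin{proof}
Let $Y\subseteq C$ and $x\in A$ satisfy $Yx=0$. We claim that $x=gx$ for some $g\in C$ with $Yg=0$. Choose a finite sum $u$ of vertices of $E'$ with $ux=x$. The left $C$-module $Cu$ is semisimple, so its submodule $CYu$ equals $Cf$ for an idempotent $f\in Cu$. Replacing $f$ by $uf$, we may assume that $f\in uCu$. Then $fx=0$, and $g=u-f$ proves the claim.

It follows that every $x\in qA$ satisfies $x=gx$ for some $g\in C\cap qA$. By symmetry, $Aq=A(C\cap Aq)$. So $(1-q)A$ is the right annihilator of $C\cap Aq$, and the claim applies to $(1-q)A$ as well.

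Given $c\in C$, we thus have $c\in g_1A+g_2A$ with $g_1\in C\cap qA$ and $g_2\in C\cap(1-q)A$. Since $C$ is von Neumann regular, $g_1C+g_2C=gC$ for an idempotent $g$. Then $c=gc\in g_1C+g_2C$, and so $qc\in g_1C\subseteq C$.
\end{proof}

Fix $\kappa\subseteq E^0$. For an edge $e$ of either graph, put $y_e=\lambda(ee^*p_\kappa)$. If $e\in E^1$, then $y_e=r(e)$ when $s(e)\in\kappa$, and $y_e=0$ otherwise. For $x\in A$, let $N(x)$ be the number of $e\in E^1$ with $y_ex\neq0$, and define $N'(x)$ in the same way using $E'$.

\begin{lemma}\label{lem:count}
If one of $N(x)$ and $N'(x)$ is infinite, then they are equal. If they are finite, then $\sum_{e\in E^1}y_ex=\sum_{e'\in E'^1}y_{e'}x$.
\end{lemma}

\begin{proof}
For an edge $e$ of either graph and $z,w\in A$, we have $\lambda(zee^*w)=\lambda(zee^*)\lambda(ee^*w)$, by the definition of $\lambda$ for that graph. Hence, for $e'\in E'^1$,
\[y_{e'}=\sum_{e\in E^1}\lambda(e'e'^*ee^*)\,y_e.\]
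Each $e'$ satisfies $e'^*e\neq0$ for only finitely many $e$, and each $e$ does so for only finitely many $e'$. The same holds with the graphs exchanged. This proves the first assertion. For the second, multiply the formula by $x$, sum over $e'$, and use that $\sum_{e'}\lambda(e'e'^*ee^*)y_e=\lambda(ee^*)y_e=y_e$.
\end{proof}

\begin{lemma}\label{lem:equitable}
The relations $\sim_n$ form an amalgamating sequence for $E$.
\end{lemma}

\begin{proof}
Let $\kappa\in\CB_{n+1}$. We must show that every level set of $m_\kappa$ belongs to $\CB_n$. By \eqref{eq:depth}, $y_{e'}\in C_n$ for all $e'\in E'^1$.

For an infinite cardinal $\mathfrak c$, let $q_{\mathfrak c}=p_{\{m_\kappa<\mathfrak c\}}$. By Lemma~\ref{lem:count},
\[q_{\mathfrak c}A=\{x:N(x)<\mathfrak c\}=\{x:N'(x)<\mathfrak c\}.\]
This is the union of the right annihilators of the sets $\{y_{e'}:e'\notin G\}$, over all $G\subseteq E'^1$ with $|G|<\mathfrak c$. Using $\lambda(p_\kappa ee^*)$ in place of $y_e$ gives the corresponding description of $Aq_{\mathfrak c}$. By Lemma~\ref{lem:ann}, $\{m_\kappa<\mathfrak c\}\in\CB_n$. This settles the infinite values.

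Now let $x\in q_{\aleph_0}C_n\subseteq C_n$. By Lemma~\ref{lem:count},
\[\sum_wm_\kappa(w)wx=\sum_{e\in E^1}y_ex=\sum_{e'\in E'^1}y_{e'}x\in C_n.\]
So left multiplication by the function $m_\kappa$ preserves $q_{\aleph_0}C_n$. Only finitely many vertices $w$ have $wx\neq0$, and $K$ has characteristic zero. Therefore, for $k\in\N$, the element $p_{\{m_\kappa=k\}}x$ is obtained by applying a polynomial in $m_\kappa$ to $x$, and it lies in $C_n$. Hence $\{m_\kappa=k\}\in\CB_n$.
\end{proof}

\begin{proposition}\label{prop:rowfinite}
If there is a graded isomorphism $L_K(E)\to L_K(E')$ commuting with $\lambda$, then $\X_E$ and $\X_{E'}$ are topologically conjugate.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:equitable} and symmetry, we have amalgamating sequences for both graphs. If $\kappa\in\CB_0$, then each $p_\kappa v'$ is a scalar multiple of $v'$, so it is $0$ or $v'$. Thus $\kappa\in\CB_0$ if and only if $p_\kappa=p_{\kappa'}$ for some $\kappa'\subseteq E'^0$. This condition is symmetric, so $\kappa\mapsto\kappa'$ is a bijection between the vertices of $\overline E$ and those of $\overline{E'}$. It matches the finite classes, because $\kappa$ is finite if and only if $p_\kappa\in A$.

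Let $\kappa,\rho$ be vertices of $\overline E$. Let $k$ be the number of edges from $\kappa$ to $\rho$, and $k'$ the number from $\kappa'$ to $\rho'$. Choose a non-zero $x\in p_\rho A=p_{\rho'}A$. Since $p_\kappa=p_{\kappa'}$, the element $y_{e'}$ is $r(e')$ if $s(e')\in\kappa'$ and is zero otherwise. So $N(x)$ and $N'(x)$ are positive integer multiples of $k$ and $k'$, respectively. By Lemma~\ref{lem:count}, either $k=k'$ is infinite, or both are finite and $kx=k'x$. In either case $k=k'$.

Hence $\overline E\cong\overline{E'}$ by an isomorphism that matches the finite classes, and Lemma~\ref{lem:amal} completes the proof.
\end{proof}

\section{Finite graphs}\label{s:finite}

In this section, $E$ is finite and isomorphisms are not assumed to be graded. We write $B=L_K(E)_{0,0}$ for the span of the vertices, and $S$ for the sum of the edges. If $e\zeta$ is a path with first edge $e$, then $\lambda(e\zeta)=\zeta S$.

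We say that $E$ is \emph{totally amalgamated} if for any $v\neq w$ there is a vertex $u$ with $m_{\{u\}}(v)\neq m_{\{u\}}(w)$. By \eqref{eq:adj}, $\lambda(B)$ then separates the vertices, so
\begin{equation}\label{eq:gen}
B\text{ is generated by }1\text{ and }\lambda(B).
\end{equation}
Every finite graph has the same edge subshift, up to conjugacy, as a totally amalgamated one \cite{Williams}. Indeed, apply Lemma~\ref{lem:amal} repeatedly, with $\sim_0$ identifying the vertices not distinguished by any $m_{\{u\}}$, and with $\sim_1$ equal to equality.

\subsection{Recovering the vertices}

\begin{lemma}\label{lem:top}
Let $F\subseteq L_K(E)$ be a finite-dimensional subalgebra with $\lambda(F)\subseteq F$. Then $\lambda^k(F)$ consists of elements of degree zero for some $k$.
\end{lemma}

\begin{proof}
Suppose not. Then some $x\in F$ has a homogeneous component $x_m$, with $m\neq0$, that is not killed by any power of $\lambda$. After applying $*$ if necessary, we may assume that $m>0$, and we take $m$ as large as possible.

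By \eqref{eq:depth}, a power of $\lambda$ takes $x_m$ to a combination of paths of length $m$. For such a path $\eta$ we have $\lambda^m(\eta)=r(\eta)S^m$. Also $\lambda(gS^m)=\lambda(g)S^m$ for $g\in B$. So, replacing $x$ by some $\lambda^k(x)$, we may assume that the top component of $x$ is $gS^m$, where $g\in B$ and $\lambda^i(g)\neq0$ for all $i$.

Fix $j\geq1$. Start from a vertex at which $\lambda^{jm}(g)$ is non-zero and go backwards using \eqref{eq:adj}. This produces a path $\eta=e_0\cdots e_{jm-1}$ with $\lambda^i(g)(s(e_i))\neq0$ for all $i$. The component of degree $jm$ of $x\lambda^m(x)\cdots\lambda^{(j-1)m}(x)\in F$ is
\[gS^m\,\lambda^m(g)S^m\cdots\lambda^{(j-1)m}(g)S^m.\]
This is a combination of paths in which $\eta$ has coefficient $\prod_{i<j}\lambda^{im}(g)(s(e_{im}))\neq0$. So arbitrarily large degrees occur in $F$, which contradicts $\dim F<\infty$.
\end{proof}

\begin{lemma}\label{lem:der}
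Let $E$ be totally amalgamated, and let $d:B\to L_K(E)$ be a $K$-linear derivation. If $d\lambda=\lambda d$ and $d\lambda^k=0$ for some $k$, then $d=0$.
\end{lemma}

\begin{proof}
The homogeneous components of $d$ satisfy the hypotheses, and so does $f\mapsto d(f)^*$. So we may assume that $d(B)\subseteq L_K(E)_{m,n}$ for some $m,n\geq0$.

If $n\geq1$, then $d(\lambda(B))\subseteq L_K(E)_{m,n-1}$ by \eqref{eq:depth}. This space is a $B$-bimodule, so it contains $d(B)$ by \eqref{eq:gen} and the Leibniz rule. We may therefore take $n=0$.

We have $d(f)=af-fa$ with $a=\sum_vd(v)v$. Write $a=\sum a_\eta\eta$, the sum being over the paths of length $m$. Then
\begin{equation}\label{eq:df}
d(f)=\sum_\eta a_\eta\big(f(r(\eta))-f(s(\eta))\big)\eta,
\end{equation}
and we may set $a_\eta=0$ whenever $\eta$ is closed. In particular, $d=0$ if $m=0$.

Let $m\geq1$, and let $\zeta e$ be a path of length $m$ with last edge $e$. Comparing its coefficients in $d(\lambda(f))$ and $\lambda(d(f))$ gives
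\begin{equation}\label{eq:key}
a_{\zeta e}\big(\lambda(f)(r(e))-\lambda(f)(s(\zeta))\big)=\sum_{r(e')=s(\zeta)}a_{e'\zeta}\big(f(r(\zeta))-f(s(e'))\big).
\end{equation}

We claim that, for $0\leq j\leq m$, the coefficient $a_\eta$ does not change when the last $j$ edges of $\eta$ are replaced by parallel edges. This is trivial for $j=0$ and for closed paths. Assume it for some $j<m$, and let $\eta=\zeta e$ not be closed. As $E$ is totally amalgamated, we can choose $f$ so that the bracket on the left of \eqref{eq:key} is non-zero. That bracket depends only on the endpoints of $\eta$. The right side does not involve $e$, and it does not change when the last $j$ edges of $\zeta$ are replaced by parallel edges. This proves the claim for $j+1$.

Now suppose that $a_{e'\zeta}\neq0$, so that $s(e')\neq r(\zeta)$. Take $f=s(e')$ in \eqref{eq:key}. By the claim, the right side is $-a_{e'\zeta}$ times the number of edges from $s(e')$ to $s(\zeta)$, which is non-zero. Hence $a_{\zeta e}\neq0$ for every edge $e$ that follows $\zeta$.

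Assume that some $a_{\eta_0}$ is non-zero, and let $\Sigma$ be the set of vertices reachable from $r(\eta_0)$. By the previous paragraph, $a_\eta\neq0$ for every path $\eta$ of length $m$ that starts in $\Sigma$. So none of these paths is closed. The space $K^\Sigma\subseteq B$ is invariant under $\lambda$, and by \eqref{eq:adj} the trace of $\lambda^m$ on it is zero. On the other hand, $\lambda$ is not nilpotent on $K^\Sigma$, because $E$ has no sinks.

Let $f\in K^\Sigma$ be an eigenvector of $\lambda^m$ with eigenvalue $t\neq0$. Then $f\in\lambda^k(B)$, so $d(f)=0$. By \eqref{eq:df}, $f(s(\eta))=f(r(\eta))$ for all paths $\eta$ of length $m$ that start in $\Sigma$. Therefore $tf(w)=N_wf(w)$, where $N_w$ is the number of such paths ending at $w$. So every non-zero eigenvalue of $\lambda^m$ on $K^\Sigma$ is a positive integer, and there is at least one. The trace is then non-zero, a contradiction.
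\end{proof}

\begin{proposition}\label{prop:finite}
Let $E$ and $E'$ be finite and totally amalgamated. Every isomorphism $\Psi:L_K(E)\to L_K(E')$ commuting with $\lambda$ maps $E^0$ onto $E'^0$, and $E\cong E'$.
\end{proposition}

\begin{proof}
Let $\delta$ be the derivation of $L_K(E')$ that multiplies the component of degree $n$ by $n$. It commutes with $\lambda$. Let $d$ be the restriction of $\Psi^{-1}\delta\Psi$ to $B$. Lemma~\ref{lem:top}, applied to $\Psi(B)$, shows that $d\lambda^k=0$ for some $k$. By Lemma~\ref{lem:der}, $d=0$.

Hence $\Psi(B)$ lies in degree zero, and so in the algebra $L_K(E')_{0,n}$ for some $n$. If $n\geq1$, then \eqref{eq:gen} and \eqref{eq:depth} give $\Psi(B)\subseteq L_K(E')_{0,n-1}$. Thus $\Psi(B)\subseteq B'$, and equality holds by symmetry. So $\Psi$ matches the minimal idempotents, which are the vertices. By \eqref{eq:adj}, the coefficient of $w$ in $\lambda(v)$ is the number of edges from $v$ to $w$. Since $K$ has characteristic zero, the graphs are isomorphic.
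\end{proof}

\subsection{Recognising sofic subshifts}

\begin{proposition}\label{prop:recognise}
Let $\X$ be a subshift over a finite alphabet, and let $E$ be finite. If there is an isomorphism $L_K(E)\to\TA_K(\X)$ commuting with $\lambda$, then $\X$ is sofic.
\end{proposition}

\begin{proof}
The algebra $\TA_K(\X)$ is finitely presented, because $L_K(E)$ is. So it has a finite presentation on the generators $s_a,s_a^*$, with relations of degree at most some $D\geq1$. Put $\ell=2D+1$.

The spaces $L_K(E)_{m,n}$ and their images under $*$ are finite-dimensional and $\lambda$-invariant. Hence there is a $j_0$ such that, for every word $\gamma$ of length $\ell$, all the $\lambda^j(s_\gamma^*s_\gamma)$ lie in the span of those with $j\leq j_0$.

Consider a labelled forest in which every vertex emits one edge and receives at most one edge with each label. Define operators on the vector space spanned by its vertices as follows. The operator $s_a$ moves a vertex backwards along its incoming edge labelled $a$, and $s_a^*$ moves it forwards if its outgoing edge is labelled $a$. When the move is impossible, the result is zero. Whether a relation of degree at most $D$ holds at a vertex depends only on the labelled ball of radius $D$ around it.

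Let $T$ be the forest with vertex set $\X\times\Z$ and an edge labelled $a$ from $(az,i+1)$ to $(z,i)$ whenever $az\in\X$. For $T$, the operators give a representation of $\TA_K(\X)$, in which $p_W$ is the projection onto the span of $W\times\Z$.

Suppose that $\X$ is not sofic. Then, for arbitrarily large $n$, there are $x,y\in\X$ that can be preceded by the same words of length at most $n$, but not by the same words of length $n+1$. Take $n\geq\max\{4D,j_0+\ell\}$. We may assume that $\gamma\beta x\in\X$ and $\gamma\beta y\notin\X$, where $|\gamma|=\ell$ and $k:=|\beta|=n-2D$.

The balls of radius $2D$ around $(\beta x,k)$ and $(\beta y,k)$ lie within the first $n$ levels of predecessors of $(x,0)$ and $(y,0)$, respectively. So they are disjoint and isomorphic. Form $T'$ by exchanging the ranges of the edges emitted by $(\beta x,k)$ and $(\beta y,k)$. Every ball of radius $D$ in $T'$ is isomorphic to one in $T$. Hence $T'$ also gives a representation of $\TA_K(\X)$.

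In either representation, $\lambda^j(s_\gamma^*s_\gamma)$ multiplies $(x,0)$ by the number of its $j$-th predecessors that receive a path labelled $\gamma$. For $j\leq j_0$ the two numbers agree, since $j_0+\ell\leq n$. By the choice of $j_0$, they agree for all $j$. But for $j=k$ they differ by one, a contradiction.
\end{proof}

\section{Conjugacy of OTW subshifts}\label{s:conj}

In this section, we prove the conjugacy theorems and examine their hypotheses. We begin with arbitrary subshifts and arbitrary coefficients.

\begin{theorem}\label{thm:general}
Let $\X_1$ and $\X_2$ be subshifts over arbitrary alphabets, and let $R$ be any non-zero commutative unital ring. The following are equivalent:
\begin{enumerate}[(i)]
\item $\X_1^{OTW}$ and $\X_2^{OTW}$ are conjugate.
\item There is a graded diagonal-preserving isomorphism $\TA_R(\X_1)\to\TA_R(\X_2)$ that intertwines $\tau$ and maps $\CC_R(\X_1)$ onto $\CC_R(\X_2)$.
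\item There is an isomorphism $\TA_R(\X_1)\to\TA_R(\X_2)$ that intertwines $\tau$ and maps $\CC_R(\X_1)$ onto $\CC_R(\X_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) For $R=\Z$ this follows from (F2), (F3) and Lemma~\ref{lem:induced}. The general case follows from Remark~\ref{rem:base}.

(ii)$\Rightarrow$(iii) This is trivial.

(iii)$\Rightarrow$(i) Let $\Psi$ be the isomorphism. By Remark~\ref{rem:base}, we may assume that $R$ is a field. By (F2) and Stone duality \cite[Proposition~2.13]{BCGW}, there is a homeomorphism $h:\X_1^{OTW}\to\X_2^{OTW}$ with $\Psi(f)=f\circ h^{-1}$ for $f\in\CC_R(\X_1)$. The ideal $\CC_R(\X_i)\cap J_i$ of $\CC_R(\X_i)$ consists of the functions vanishing at $\vec0$, or of all functions if $\vec0$ is absent. So $\vec0$ belongs to both spaces or to neither, and in the first case $h(\vec0)=\vec0$.

Let $x\neq\vec0$ and $f\in\CC_R(\X_1)$. Choose $M$ with $e_M(x)=1$. The function $g=e_M\cdot(f\circ\sigma)$ is locally constant and vanishes at $\vec0$. By (F1) and (F2), $e_M\tau(f)e_M=g\tau(1)e_M$. Hence
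\[\Psi(e_M)\tau(\Psi(f))\Psi(e_M)=\Psi(g)\tau(1)\Psi(e_M).\]
Evaluating at a unit $\xi$ with $\pi_2(\xi)=h(x)$ gives $f(h^{-1}\sigma h(x))=f(\sigma(x))$. As $f$ is arbitrary, $\sigma h(x)=h\sigma(x)$. Finally, the length of $x$ is the least $n$ with $\sigma^n(x)=\vec0$, or is infinite if there is no such $n$. So $h$ preserves length.
\end{proof}

We now come to the main result, in which no subalgebra appears.

\begin{theorem}\label{thm:sofic}
Let $R$ have characteristic zero. Let $\X_1$ be a sofic subshift, and let $\X_2$ be a subshift over an arbitrary alphabet. The following are equivalent:
\begin{enumerate}[(i)]
\item The covers of $\X_1$ and $\X_2$ are conjugate.
\item There is a graded diagonal-preserving isomorphism $\TA_R(\X_1)\to\TA_R(\X_2)$ that intertwines $\tau$.
\item There is an isomorphism $\TA_R(\X_1)\to\TA_R(\X_2)$ that intertwines $\tau$.
\end{enumerate}
These conditions imply that $\X_2$ is sofic. If $\X_1$ and $\X_2$ are of finite type, they hold if and only if $\X_1$ and $\X_2$ are conjugate.
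\end{theorem}

\begin{proof}
Lemma~\ref{lem:induced} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i) By Remark~\ref{rem:base}, we may assume that $R=K$. Since $1\in J_1$, we have $1\in J_2$, so the alphabet of $\X_2$ is finite. By Lemma~\ref{lem:krieger} and the beginning of Section~\ref{s:finite}, the cover of $\X_1$ is conjugate to $\X_E$ for a finite totally amalgamated graph $E$. As $\X_E$ is its own cover, Lemmas~\ref{lem:induced} and \ref{lem:lambda} give an isomorphism $L_K(E)\to\TA_K(\X_2)$ commuting with $\lambda$. By Proposition~\ref{prop:recognise}, $\X_2$ is sofic.

So the cover of $\X_2$ is conjugate to $\X_{E'}$ for a finite totally amalgamated graph $E'$. The same two lemmas give an isomorphism $L_K(E)\to L_K(E')$ commuting with $\lambda$. By Proposition~\ref{prop:finite}, $E\cong E'$, which proves (i).

The last assertion holds because a subshift of finite type is its own cover.
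\end{proof}

\begin{theorem}\label{thm:rowfinite}
Let $R$ have characteristic zero, and let $E$ and $E'$ be row-finite graphs without sinks, of any cardinality. The following are equivalent:
\begin{enumerate}[(i)]
\item $\X_E^{OTW}$ and $\X_{E'}^{OTW}$ are conjugate.
\item There is a graded isomorphism $\TA_R(\X_E)\to\TA_R(\X_{E'})$ that intertwines $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:general} gives (i)$\Rightarrow$(ii). For the converse, we may assume that $R=K$. The isomorphism maps $J_1=L_K(E)$ onto $J_2=L_K(E')$, and it commutes with $\lambda$ by Lemma~\ref{lem:lambda}. Now apply Proposition~\ref{prop:rowfinite}.
\end{proof}

The hypothesis on the characteristic is exactly the right one. The graphs below are modelled on \cite[Example~3.6]{BC1}.

\begin{proposition}\label{prop:charn}
If $R$ has characteristic $n>0$, then there are two non-conjugate irreducible subshifts of finite type whose algebras admit a graded isomorphism that intertwines $\tau$.
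\end{proposition}

\begin{proof}
Let $E_{a,b}$ have vertices $v_1,v_2,v_3$. Its edges are $e_1,\ldots,e_a$ from $v_1$ to $v_2$, then $f_1,\ldots,f_b$ from $v_1$ to $v_3$, one edge $g$ from $v_2$ to $v_1$, and one edge $h$ from $v_3$ to $v_1$. Put $T=e_1+f_1+g+h$.

Suppose that $a\equiv b\equiv1\pmod n$. The entries of $(1,\ldots,1)\in R^a$ add up to $1$. So $R^a$ is the direct sum of the span of this vector and the free module of vectors with sum zero. Hence there is $P\in GL_a(R)$ such that the first column of $P$ and the first row of $P^{-1}$ consist of ones. Map
\[e_j\mapsto\sum_iP_{ij}e_i,\qquad e_j^*\mapsto\sum_i(P^{-1})_{ji}e_i^*,\]
treat the $f_j$ in the same way, and fix the other generators. This defines a graded automorphism $\phi_{a,b}$ of $L_R(E_{a,b})$ with $\phi_{a,b}(T)=S$ and $\phi_{a,b}(T^*)=S^*$.

Next, define $\psi:L_R(E_{n+1,n+1})\to L_R(E_{1,2n+1})$ by
\[e_{1+j}\mapsto f_{n+1+j}hg^*,\qquad e_{1+j}^*\mapsto gh^*f_{n+1+j}^*\qquad(1\leq j\leq n),\]
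sending every other generator to the one with the same name. The relations are preserved because $gg^*=v_2$ and $hh^*=v_3$. The map $\psi$ is graded, and its inverse is given by $f_{n+1+j}\mapsto e_{1+j}gh^*$ and the adjoint formula. It preserves $T$ and $T^*$. So $\phi_{1,2n+1}\psi\phi_{n+1,n+1}^{-1}$ preserves $S$ and $S^*$, and hence intertwines $\tau$.

Finally, every point of $\X_{E_{n+1,n+1}}$ has at least two preimages under $\sigma$. In $\X_{E_{1,2n+1}}$, the paths starting at $v_2$ have only one. So the subshifts are not conjugate.
\end{proof}

The next example uses an automorphism of Anick type, in the sense of Kuroda and Nam \cite{KN}. It shows that an isomorphism as in Theorem~\ref{thm:sofic}(iii) need be neither graded nor diagonal-preserving.

\begin{example}\label{ex:anick}
Let $\X$ be the full shift on $\{1,2,3\}$. Put $x=s_1-s_2$ and $y=s_1^*+s_2^*-2s_3^*$, so that $yx=yS=S^*x=0$. The elements $u_\pm=1\pm xSy$ are inverse to each other. The endomorphisms given by $\phi_\pm(s_i)=u_\pm s_i$ and $\phi_\pm(s_i^*)=s_i^*u_\mp$ fix $S,S^*,x$ and $y$, and hence fix $u_+$ and $u_-$. So they are mutually inverse automorphisms that intertwine $\tau$. However,
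\[\phi_+(s_1s_1^*)=(s_1+xS)(s_1^*-Sy)\]
has the component $-xS^2y$ in degree two. This component is non-zero, since $s_1^*xS^2ys_1=S^2$.
\end{example}

\begin{remark}\label{rem:even}
The subalgebra $\CC_R(\X)$ cannot be dropped from Theorem~\ref{thm:general}. As noted in \cite{ABCE}, a sofic subshift that is not of finite type, such as the even shift, has the same cover as the edge subshift of Lemma~\ref{lem:krieger} but is not conjugate to it. By Lemma~\ref{lem:induced}, the two algebras admit a graded diagonal-preserving isomorphism that intertwines $\tau$. So conjugacy of covers is the strongest possible conclusion in Theorem~\ref{thm:sofic}.
\end{remark}

\begin{remark}
It remains open whether, in characteristic zero, $(\TA_R(\X),\tau)$ determines the cover of every subshift. In particular, we have not treated graphs with infinite emitters, and we do not know whether the grading is needed in Theorem~\ref{thm:rowfinite} when the graphs are infinite. Our proofs use that each element of degree zero lies in some $L_K(E)_{0,n}$, so they do not apply to the C*-completions.
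\end{remark}

\end{document}
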